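\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ad}{\mathrm{ad}}

\title{Odd torsion in homotopy associative finite H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simply connected Lie groups have $p$-torsion only for $p\le 5$, whereas Harper constructed finite H-spaces with $p$-torsion for every odd prime $p$. We show that a simply connected homotopy associative finite H-space with $p$-torsion, $p$ odd, has rank at least $(p-1)(p-3)/2+4$. The bound is attained by $F_4$ at $p=3$ and by $E_8$ at $p=5$. It implies that the family of cohomology algebras which begins with these two groups is not realized by a homotopy associative H-space for any $p\ge 7$.
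\end{abstract}

\maketitle

\section{Introduction}

A compact Lie group localized at a prime $p$ is a product of smaller H-spaces \cite{MNT}, but the factors need not inherit the associativity of the group. Kishimoto and Miyauchi \cite{KM} studied how much higher homotopy associativity survives in the Harris decomposition, and their general theorem concerns groups without $p$-torsion in homology. This paper is about the factors which carry torsion. For these, ordinary homotopy associativity turns out to be a severe condition.

Let $p$ be an odd prime. A simply connected compact Lie group can have $p$-torsion only if $p\le 5$ \cite{Bo}, and the same holds for finite loop spaces by the classification of $p$-compact groups \cite{AGMV}. The smallest examples are $F_4$ for $p=3$ and $E_8$ for $p=5$. Their mod $p$ cohomology algebras are the first two members of the family
\begin{equation}
\label{family}
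\Z/p[y]/(y^p)\otimes\Lambda(z_1,z_1',\ldots,z_{p-1},z_{p-1}'),
\end{equation}
where $|y|=2p+2$, $|z_i|=2(i-1)(p+1)+3$ and $|z_i'|=2i(p+1)-1$. A multiplication alone puts no restriction on $p$. Indeed, for every odd $p$, Harper \cite{H2} constructed an H-space $K(p)$ with
$$H^*(K(p);\Z/p)=\Z/p[y]/(y^p)\otimes\Lambda(z_1,z_1'),\qquad\cP^1z_1=z_1',\quad\beta z_1'=y.$$
He also showed that $F_4$ is $3$-locally the product of $K(3)$ and an $S^{11}$-bundle over $S^{15}$ \cite{H1}. The space $K(p)$ is not homotopy associative. So in $F_4$ the second factor repairs the associativity of the first, and one asks whether such a repair is possible at larger primes.

\begin{question}
\label{question}
For $p\ge 7$, can a simply connected homotopy associative finite H-space have $p$-torsion? In particular, is \eqref{family} the cohomology of such a space?
\end{question}

The closest earlier work is that of Kane \cite{K1,K2}, who showed that in the homotopy associative case $p$-torsion forces non-trivial iterated commutators in homology. When there is a single even generator, of degree $2p+2$, these commutators account exactly for the $2p-2$ odd generators in \eqref{family}. The Morava K-theory of such H-spaces was studied by Yagita \cite{Y}; see also \cite{KY}. To our knowledge, no obstruction separating $p\ge 7$ from $p=3,5$ has been found. We give one. By a \emph{finite H-space} we mean a $p$-local H-space whose $\Zp$-homology is finitely generated, and its \emph{rank} is the number of generators of its rational cohomology.

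\begin{theorem}
\label{main}
Let $p$ be an odd prime, and let $X$ be a simply connected homotopy associative finite H-space with $p$-torsion in homology. Then $QH^*(X;\Z/p)$ is non-trivial in at least
$$r_p=\frac{(p-1)(p-3)}{2}+4$$
odd degrees. In particular, $\operatorname{rank}X\ge r_p$.
\end{theorem}

As the following table shows, the bound is sharp at both odd primes where Lie groups have torsion.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc}
\hline
$p$&$3$&$5$&$7$&$11$&$13$\\\hline
$r_p$&$4$&$8$&$16$&$44$&$64$\\
$2p-2$&$4$&$8$&$12$&$20$&$24$\\
group of rank $r_p$ with $p$-torsion&$F_4$&$E_8$&&&\\\hline
\end{tabular}
\end{center}

\noindent Since $r_p-(2p-2)=(p-3)(p-5)/2$, we get the answer to the second part of Question \ref{question}.

\begin{corollary}
\label{no E_8}
The algebra \eqref{family} is the mod $p$ cohomology of a simply connected homotopy associative finite H-space if and only if $p=3$ or $5$.
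\end{corollary}

Thus homotopy associativity alone explains why the family stops at $E_8$. Theorem \ref{main} also shows that a simply connected homotopy associative finite H-space of rank at most $15$ has no $p$-torsion for $p\ge 7$. This covers the exceptional Lie groups, with no appeal to root systems.

The main case of Theorem \ref{main} is that of torsion of the kind found in $K(p)$. There we prove the following more precise statement.

\begin{theorem}
\label{main refined}
Let $X$ be a simply connected homotopy associative finite H-space such that, with mod $p$ coefficients,
\begin{equation}
\label{hypothesis}
\beta\cP^1H^3(X)\ne 0\quad\text{and}\quad\cP^p\beta\cP^1H^3(X)=0.
\end{equation}
Let $e$ be an even integer, and consider the groups $QH^{2w-1}(X)$ with $w\equiv e\bmod p-1$.
\begin{enumerate}
\item If $e\equiv 2\bmod p-1$, then at least four of these groups are non-trivial.
\item If $e\not\equiv 2\bmod p-1$, then at least $p-1$ of these groups are non-trivial, and $\cP^{(p-3)/2}$ acts non-trivially on their sum.
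\end{enumerate}
\end{theorem}

The last assertion gives an obstruction which does not depend on the rank.

\begin{corollary}
\label{Harper}
Let $p\ge 7$, and let $Y$ be a simply connected $p$-local finite complex without $p$-torsion such that $\cP^{(p-3)/2}$ acts trivially on $QH^*(Y;\Z/p)$. Then $K(p)\times Y$ has no homotopy associative multiplication. This applies to every finite product $Y$ of odd spheres and $S^{2n+1}$-bundles over $S^{2n+2p-1}$ with $n\ge 1$.
\end{corollary}

The proof plays two facts against each other. First, torsion forces the Samelson products of Kane's commutators with each other to be detected by a functional $\cP^p$ (Proposition \ref{functional}). Second, these products adjoin to maps into $\Omega X$, which is torsion free. There the solution of the mod $p$ Hopf invariant one problem applies: $\cP^p$ can act only in the presence of long strings of $\cP^1$. We need a refinement of this principle for extensions of tensor products (Proposition \ref{Hopf}), which we prove by the K-theoretic method of Adams and Atiyah \cite{AA} and Hubbuck \cite{Hu}. The strings in \eqref{family} have length two, which is long enough only for $p\le 5$.

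We do not settle the first part of Question \ref{question}. For $p\ge 7$, it remains open whether there is an example of rank at least $r_p$.

\section{Commutators in homology}

Hereafter $p$ is an odd prime, $X$ is a simply connected homotopy associative finite H-space, and $\Omega=\Omega X$. Homology and cohomology have mod $p$ coefficients unless otherwise stated. This section collects known facts and proves the form of Kane's commutator theorem that we need. The following results are due to Browder \cite{Br1,Br2} and Lin \cite{L1,L2}; see also \cite{K3}.

\begin{theorem}
\label{known}
\begin{enumerate}
\item $X$ is $2$-connected, and $\dim QH^{\mathrm{odd}}(X)=\operatorname{rank}X$.
\item $H_*(\Omega;\Zp)$ is free and concentrated in even degrees.
\item $QH^{2n}(X)=0$ unless $n=1+p+\cdots+p^a-p^b$ for some $1\le b\le a$. If $n=pl+1$, then $QH^{2n}(X)=\beta\cP^lQH^{2l+1}(X)$.
\end{enumerate}
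\end{theorem}

Put $H=H_*(X)$, and let $L=L^+\oplus L^-$ be the Lie algebra of its primitive elements, split into even and odd degrees. Then $L$ is dual to $QH^*(X)$. Let $\Lambda$ be the subalgebra of $H$ generated by $L^-$. We write $P^j$ and $\beta$ for the duals of $\cP^j$ and of the Bockstein. For $j<p$, $P^j$ is a unit multiple of the $j$-fold iterate of $P^1$. We use two facts from \cite{MM}:
\begin{itemize}
\item a decomposable primitive element of $H^*(X)$ is a $p^{\text{th}}$ power;
\item the subalgebra of $H$ generated by $L$ is the restricted enveloping algebra of $L$, and it agrees with $H$ up to the first degree in which $H^*(X)$ has a non-trivial $p^{\text{th}}$ power.
\end{itemize}

Let $\gamma\colon X\wedge X\to X$ be the commutator map, and let $\ad\colon X_+\wedge X\to X$ be the conjugation. We write $h\cdot a=\ad_*(h\otimes a)$. This action of $H$ preserves $L$ and satisfies the Cartan formula, and $h\cdot a=[h,a]$ if $h$ is primitive.

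\begin{lemma}
\label{Lie}
Let $t\in L^+$.
\begin{enumerate}
\item $\beta$ is injective on $L^+$ and trivial on $L^-$.
\item $[L^-,L^-]=0$, $[L^+,L^+]=0$ and $t^p=0$.
\item $P^jt=0$ if $p\nmid j$. Moreover $P^2\beta t=0$, and $P^j\beta t=\beta P^jt$ if $p\mid j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{known} (3), $\beta$ is injective on $L^+$. Then it is trivial on $L^-$ because $\beta^2=0$. So $\beta[L^-,L^-]=0$, which gives $[L^-,L^-]=0$. The other claims in (2) and the first claim in (3) hold because $L^+$ lies in degrees congruent to $2$ mod $2p$. The remaining claims follow by applying the dual of the Adem relation
\begin{equation}
\label{Adem}
\cP^1\beta\cP^{j-1}=(j-1)\beta\cP^j+\cP^j\beta
\end{equation}
to $t$.
\end{proof}

In particular, $\Lambda$ is an exterior Hopf algebra which is stable under the action of $H$.

\begin{lemma}
\label{minimal}
Suppose $X$ has $p$-torsion. Then $L^+\ne 0$. If $2n$ is the least degree of $L^+$, then $n\equiv p+1\bmod p^2$, $H_{2n}=L_{2n}\oplus\Lambda_{2n}$, and the primitive part $PH^{2n}(X)$ is dual to $L_{2n}$.
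\end{lemma}

\begin{proof}
If $L^+=0$, then the mod $p$ and the rational cohomology of $X$ have the same dimension by Theorem \ref{known} (1), so there is no $p$-torsion. Write $n=pl+1$. If $l\not\equiv 1\bmod p$, then \eqref{Adem} shows that $\beta\cP^lQH^{2l+1}(X)$ is spanned by images of even indecomposables of lower degree, and so it vanishes. Thus $l\equiv 1\bmod p$. There are no non-trivial $p^{\text{th}}$ powers in degrees $\le 2n$. So the Poincar\'e--Birkhoff--Witt theorem gives the decomposition of $H_{2n}$, in which $\Lambda_{2n}$ is the decomposable part.
\end{proof}

Let $C_f$ denote the cofiber of a map $f\colon Y\to Z$. A \emph{lift} of $u\in\widetilde{H}_d(Y)$ is an element of $H_{d+1}(C_f)$ which projects to the suspension of $u$. Lifts exist if and only if $f_*u=0$.

For $t\in L^+$ we put $x_i'(t)=t^{i-1}\cdot\beta t$. Then $x_p'(t)=\beta(t^p)=0$, so $t\otimes x_{p-1}'(t)$ has a lift to $C_\gamma$. A primitive class $y\in H^*(X)$ satisfies $\gamma^*y=0$, so it extends to a class $\bar{y}\in H^*(C_\gamma)$. The next proposition is a form of Kane's theorem \cite{K1,K2}, and it rests on a secondary operation of Zabrodsky \cite{Z}. We include a proof since we need this precise statement.

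\begin{proposition}
\label{Kane}
Let $t\in L_{2n}$, and let $y\in H^{2n}(X)$ be primitive with $y^p=0$. For any lift $\hat{u}$ of $u=t\otimes x_{p-1}'(t)$,
$$\langle\cP^n\bar{y},\hat{u}\rangle=\pm\langle y,t\rangle.$$
\end{proposition}

\begin{proof}
Let $F$ be the fiber of the infinite loop map $\cP^n\colon K(\Z/p,2n)\to K(\Z/p,2np)$. Let $\iota\in H^{2n}(F)$ be the fundamental class, and let $j\colon K(\Z/p,2np-1)\to F$ be the inclusion of the fiber. By \cite{Z,HS}, there is $v\in H^{2np}(F)$ such that $j^*v$ is the Bockstein of the fundamental class and the reduced coproduct of $v$ is
$$\pm\sum_{0<i<p}\frac{1}{p}\binom{p}{i}\iota^i\otimes\iota^{p-i}.$$
We write the group $[Y,F]$ additively. Since $\cP^n$ vanishes in degree $2n-1$, the map $j_*\colon H^{2np-1}(Y)\to[Y,F]$ is injective for every $Y$.

As $y^p=0$, the class $y$ lifts to $\tilde{y}\colon X\to F$. As $y$ is primitive, there is $D\in H^{2np-1}(X\wedge X)$ such that
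$$\tilde{y}(ab)=\tilde{y}(a)+\tilde{y}(b)+jD(a,b),$$
where $a,b\colon X\times X\to X$ are the projections. The identity $ab=\gamma(a,b)ba$ gives $\tilde{y}\circ\gamma=j\circ G$ with
$$G=D(a,b)-D(b,a)-D(\gamma(a,b),ba).$$
The class $G$ compares the null homotopies of $\cP^n\gamma^*y$ given by $\tilde{y}$ and by $\bar{y}$. Hence $\langle\cP^n\bar{y},\hat{u}\rangle=\pm\langle G,u\rangle$. The last term of $G$ vanishes on $u$, because $u$ is a product of two primitive classes and $\gamma_*u=0$. So
\begin{equation}
\label{deviation}
\langle\cP^n\bar{y},\hat{u}\rangle=\pm\langle D,t\otimes x_{p-1}'(t)-x_{p-1}'(t)\otimes t\rangle.
\end{equation}

Since $X$ is homotopy associative, the identity map of $X$ extends to an H-map $r\colon\Omega\Sigma X\to X$ \cite{J}. Let $h\colon\Omega\Sigma X\to F$ be the H-map extending $\tilde{y}$. Both $\tilde{y}\circ r$ and $h$ cover the unique H-map extending $y$. So $\tilde{y}\circ r=h+j\delta$ for some $\delta\in H^{2np-1}(\Omega\Sigma X)$. Comparing H-deviations, we see that the reduced coproduct of $\delta$ is $(r\wedge r)^*D$. Since $j^*\iota=0$, we also have
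$$r^*\tilde{y}^*v=h^*v+\beta\delta.$$
Let $\bar{t}$ be the image of $t$ in $H_*(\Omega\Sigma X)$, and evaluate this equality on $\bar{t}^p$. The left hand side gives $0$ because $t^p=0$, and $\langle h^*v,\bar{t}^p\rangle=\pm(p-1)!\langle y,t\rangle^p=\pm\langle y,t\rangle$. Thus $\langle\delta,\beta(\bar{t}^p)\rangle=\pm\langle y,t\rangle$. Finally, $\beta(\bar{t}^p)$ is the commutator of $\bar{t}$ with the primitive class obtained from $\beta\bar{t}$ by bracketing $p-2$ times with $\bar{t}$, and $r_*$ sends this class to $x_{p-1}'(t)$. Hence $\langle\delta,\beta(\bar{t}^p)\rangle$ is, up to sign, the right hand side of \eqref{deviation}.
\end{proof}

\begin{corollary}
\label{commutators}
In Proposition \ref{Kane}, suppose $\langle y,t\rangle\ne 0$.
\begin{enumerate}
\item $t^{p-2}\cdot\beta t\ne 0$.
\item If $\cP^{n-1}y=0$, then $t^{p-2}\cdot P^1\beta t\ne 0$.
\item Suppose $n=m+p+1$ with $m>0$ and $p^2\mid m$. If $\cP^my=0$ and $P^jt=0$ for all $j>0$, then $t^{p-2}\cdot P^pP^1\beta t\ne 0$.
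\end{enumerate}
\end{corollary}

\begin{proof}
If (1) fails, then $\hat{u}=0$ is a lift of $u$, which contradicts Proposition \ref{Kane}. For (2), we have $\cP^n=\cP^1\cP^{n-1}$, so $\langle\cP^{n-1}\bar{y},P^1\hat{u}\rangle\ne 0$. The class $P^1\hat{u}$ is a lift of $t\otimes(t^{p-2}\cdot P^1\beta t)$. If this element were zero, then $P^1\hat{u}$ would come from $H_*(X)$, where $\cP^{n-1}\bar{y}$ restricts to zero. The proof of (3) is the same, using the Adem relation $\cP^n=\cP^1\cP^p\cP^m$ and the class $P^pP^1\hat{u}$.
\end{proof}

\section{Functional operations for Samelson products}

Throughout this section, we assume \eqref{hypothesis}. Then the least degree of $L^+$ is $2p+2$, and $PH^{2p+2}(X)=\beta\cP^1H^3(X)$. So every $y\in PH^{2p+2}(X)$ satisfies $\cP^py=0$ and $y^p=\cP^1\cP^py=0$.

Fix a non-zero $t\in L_{2p+2}$. By minimality of its degree, $P^jt=0$ for all $j>0$. Put
$$x_i'=t^{i-1}\cdot\beta t\quad\text{and}\quad x_i=P^1x_i'=t^{i-1}\cdot x_1.$$
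By Corollary \ref{commutators} (2), $x_i$ and $x_i'$ are non-zero for $i\le p-1$, and they vanish for $i\ge p$. The degree of $x_i$ is $2w_i-1$, where
$$w_i=(i-1)(p+1)+2.$$

\begin{lemma}
\label{retraction}
In degrees less than $2p^3$, there is a linear retraction $H\to L^-$ commuting with every $P^j$.
\end{lemma}

\begin{proof}
The even generators of $H^*(X)$ of degree $2p+2$ can be chosen primitive, so their $p^{\text{th}}$ powers vanish. The other even generators have degree at least $2p^2+2$. Hence there are no non-trivial $p^{\text{th}}$ powers in our range. So in this range the multiplication $\Lambda\otimes\Gamma\to H$ is an isomorphism, where $\Gamma$ is the subalgebra generated by $L^+$. It commutes with $P^j$, and so does the projection $\Lambda\otimes\Gamma\to L^-\otimes 1$.
\end{proof}

We recall the functional $P^p$. Let $f\colon Y\to Z$ be a map, and let $u\in\widetilde{H}_d(Y)$ satisfy $f_*u=0$ and $P^pu=0$. If $\hat{u}$ is a lift of $u$, then $P^p\hat{u}$ comes from $H_*(Z)$ and defines
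$$\theta(f,u)\in H_{d+1-2p(p-1)}(Z)\quad\text{modulo}\quad\operatorname{Im}P^p+\operatorname{Im}f_*.$$
This is linear in $u$ and has the following standard properties, modulo the indeterminacies.
\begin{enumerate}
\item[(a)] If $k\circ f\simeq f'\circ l$, then $k_*\theta(f,u)=\theta(f',l_*u)$.
\item[(b)] If $P^jz=0$ for all $j>0$, then $\theta(1\wedge f,z\otimes u)=(-1)^{|z|}z\otimes\theta(f,u)$.
\item[(c)] If $Y$ is a suspension and $f_*u=f'_*u=0$, then $\theta(f+f',u)=\theta(f,u)+\theta(f',u)$.
\end{enumerate}
Here (b) is the Cartan formula, and (c) is (a) applied to the pinch map of $Y$.

Let $\epsilon\colon\Sigma\Omega\to X$ be the evaluation map, and let $\sigma\colon\widetilde{H}_*(\Omega)\to H_{*+1}$ be the homology suspension. By Theorem \ref{known} (2), the image of $\sigma$ lies in $L^-$. So by Lemma \ref{Lie} the Samelson product
$$\omega=\gamma\circ(\epsilon\wedge\epsilon)\colon\Sigma\Omega\wedge\Sigma\Omega\to X$$
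is trivial in homology. As in \cite{KK}, we let $X$ act on $\Omega$ by the adjoint $X_+\wedge\Omega\to\Omega$ of $\ad\circ(1\wedge\epsilon)$, and we denote the induced action on $H_*(\Omega)$ again by a dot. The maps $\epsilon$ and $\omega$ are equivariant up to homotopy, where $X$ acts diagonally on $\Sigma\Omega\wedge\Sigma\Omega$. This holds because conjugation in the groups $[-,X]$ preserves commutators.

Since $X$ is $2$-connected, there is a spherical class $\alpha_1\in H_2(\Omega)$ with $\sigma\alpha_1=x_1$. Put $\alpha_{i+1}=t\cdot\alpha_i$. Then $\sigma\alpha_i=x_i$, and $P^j\alpha_i=0$ for all $j>0$. So we can define
$$\Theta_{i,j}=\theta(\omega,\Sigma\alpha_i\otimes\Sigma\alpha_j)\in H/P^pH.$$

\begin{proposition}
\label{functional}
There is a non-zero $\lambda\in\Z/p$ such that, for $i,j\le p-1$ with $k=i+j-p+1\ge 2$,
$$\Theta_{i,j}=\pm\lambda\binom{i-1}{p-j}x_k.$$
\end{proposition}

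\begin{proof}
By (a), (b) and the equivariance of $\omega$, we have $t\cdot\Theta_{i,j}=\Theta_{i+1,j}+\Theta_{i,j+1}$ for all $i,j\ge 1$. By induction on $i$,
\begin{equation}
\label{Leibniz}
\Theta_{i,j}=\sum_{m=0}^{i-1}(-1)^m\binom{i-1}{m}t^{i-1-m}\cdot\Theta_{1,j+m}.
\end{equation}
So it suffices to show that $\Theta_{1,p}=\pm\lambda x_2$ and $\Theta_{1,b}=0$ for $b\ne p$. If $b<p$, then $\Theta_{1,b}$ has degree at most $3$, and it vanishes by the unstable condition in the space $C_\omega$.

Let $b\ge p$. Then $\sigma\alpha_b=x_b=0$, so $e_b=\theta(\epsilon,\Sigma\alpha_b)$ is defined. Its degree is even, so its indeterminacy is $P^pH$. The equivariance of $\epsilon$ gives $e_{b+1}=t\cdot e_b$. Since $\alpha_1$ is spherical, (a) and (b) also give
\begin{equation}
\label{first row}
\Theta_{1,b}=\pm\gamma_*(x_1\otimes e_b).
\end{equation}

We determine $e_p$, which has degree $2p+2$. Let $y\in PH^{2p+2}(X)$. It vanishes on $P^pH$ and on the images of $\epsilon_*$ and $\gamma_*$, hence on all indeterminacies below. On the suspension $X_+\wedge\Sigma\Omega$ we have
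$$\ad\circ(1\wedge\epsilon)=\gamma\circ(1\wedge\epsilon)+\epsilon\circ\mathrm{pr},$$
where $\mathrm{pr}$ is the projection to $\Sigma\Omega$. Since $\mathrm{pr}_*(t\otimes\Sigma\alpha_{p-1})=0$, properties (a) and (c) give
$$\langle y,e_p\rangle=\langle y,\theta(\ad\circ(1\wedge\epsilon),t\otimes\Sigma\alpha_{p-1})\rangle=\langle y,\theta(\gamma,t\otimes x_{p-1})\rangle.$$
If $\hat{u}$ is a lift of $t\otimes x_{p-1}'$ to $C_\gamma$, then $P^1\hat{u}$ is a lift of $t\otimes x_{p-1}$. So by Proposition \ref{Kane},
$$\langle y,e_p\rangle=\langle\cP^p\bar{y},P^1\hat{u}\rangle=\langle\cP^{p+1}\bar{y},\hat{u}\rangle=\pm\langle y,t\rangle.$$
Thus $e_p$ and $t$ define linear forms on $PH^{2p+2}(X)$ with the same kernel. By Lemma \ref{minimal}, $e_p\in\lambda t+\Lambda$ for some $\lambda\ne 0$. Since $t\cdot t=0$ and $t\cdot\Lambda\subset\Lambda$, the class $e_b$ is represented by an element of $\Lambda$ for $b>p$.

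Now $\Lambda$ is a commutative Hopf subalgebra containing $x_1$, so $\gamma_*(x_1\otimes\Lambda)=0$. On the other hand $\gamma_*(x_1\otimes t)=-x_2$. By \eqref{first row}, the proof is complete.
\end{proof}

Let $\omega'\colon\Sigma\Omega\wedge\Omega\to\Omega$ be the adjoint of $\omega$, and put $C=C_{\omega'}$. By Theorem \ref{known} (2), the $\Zp$-homology of $C$ is free and even, and with any coefficients there is an exact sequence
\begin{equation}
\label{cofiber}
0\to\widetilde{H}_*(\Omega)\to\widetilde{H}_*(C)\to\Sigma^2\widetilde{H}_*(\Omega)\otimes\widetilde{H}_*(\Omega)\to 0.
\end{equation}

\begin{corollary}
\label{class}
Let $i,j,k$ be as in Proposition \ref{functional}. There is $c\in H_*(C)$ projecting to $\alpha_i\otimes\alpha_j$ such that $P^pc\in H_*(\Omega)$ and $\sigma(P^pc)$ is a non-zero multiple of $x_k$.
\end{corollary}

\begin{proof}
We have $0<p-j\le i-1<p$, so the binomial coefficient in Proposition \ref{functional} is a unit. Let $c$ be any lift of $\alpha_i\otimes\alpha_j$. Then $P^pc\in H_*(\Omega)$, and by (a) we get $\sigma(P^pc)=\mu x_k+P^ph$ with $\mu\ne 0$ and $h\in H$. The degree of $h$ is $2(w_i+w_j)-1<4p^2$. So by Lemma \ref{retraction} we may take $h\in L^-$. The map $\sigma$ is onto $L^-$ (see the proof of Lemma \ref{regular} below), so $h=\sigma h'$ for some $h'$. Replace $c$ by $c-h'$.
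\end{proof}

\section{K-theory calculation}

This section proves the restriction on $P^p$ that we will apply to Corollary \ref{class}. We do not assume \eqref{hypothesis}. We say that elements of $H_{2w-1}(X)$, $H_{2w-2}(\Omega)$ and $H_{2w-2}(C)$ have \emph{weight} $w$. Then $\sigma$ preserves weights, $P^j$ lowers them by $j(p-1)$, and a lift of $a\otimes a'$ in \eqref{cofiber} has as its weight the sum of the weights of $a$ and $a'$.

Fix an integer $q$ generating $(\Z/p^2)^\times$. Let $V=\bigoplus V_w$ be a finite dimensional graded $\Q$-vector space whose weights are all congruent mod $p-1$. Let $\psi$ be the automorphism which is $q^w$ on $V_w$, and write $a_w$ for the component of $a$ in $V_w$. An \emph{Adams lattice} in $V$ is a graded $\Zp$-lattice $M\subset V$, together with operators $P^1,P^p$ on $M/p$ and a second $\Zp$-lattice $K\subset V$, such that:
\begin{enumerate}
\item[(A1)] $M_w=\{a_w\mid a\in K\cap V_{\le w}\}$ for all $w$;
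\item[(A2)] $\psi K=K$;
\item[(A3)] for $j=1,p$ and $a\in K\cap V_{\le w}$, the element $p^ja_{w-j(p-1)}$ lies in $M$ and reduces mod $p$ to $\pm P^ja_w$, with a sign depending only on $j$.
\end{enumerate}

The basic example comes from a simply connected space $Z$ of finite type whose $\Zp$-homology is free and even. Embed its reduced $p$-local K-homology in $\widetilde{H}_*(Z;\Q)$ by the Chern character. The image is the direct sum of its parts in the residue classes of weights mod $p-1$ \cite{A2}. Take one residue class and the weights up to some bound, and let $M$ be the corresponding part of $\widetilde{H}_*(Z;\Zp)$. Then (A1) is the collapse of the Atiyah--Hirzebruch spectral sequence, and (A2) comes from the Adams operation $\psi^q$.

Condition (A3) is dual to the integrality theorem of Adams \cite{A1}. That theorem says that if the Chern character of a K-cohomology class starts with $u$ in degree $2m$, then $p^j$ times its component of degree $2m+2j(p-1)$ is $p$-integral and reduces to $\pm\chi(\cP^j)u$. Passing to the dual basis inverts the series $\sum\chi(\cP^j)$, which gives (A3).

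Let $M$ be an Adams lattice. By (A1), we can choose an isomorphism $\tau\colon M\to K$ of the form $\tau=1+\tau_1+\tau_2+\cdots$, where $\tau_r\colon M\to V$ lowers weights by $r(p-1)$. By (A2),
$$\tau^{-1}\psi\tau=\psi+\phi_1+\phi_2+\cdots,$$
where $\phi_r\colon M\to M$ lowers weights by $r(p-1)$.

\begin{lemma}
\label{formula}
On each $M_w/p$, the operator $\phi_1$ is a unit multiple of $P^1$. For $c\in M_w$, we have $\phi_1^pc\in pM$, and there are units $u,u_b\in\Zp$ such that
$$P^pc\equiv u\,\frac{\phi_1^pc}{p}+\sum_{b=0}^{p-2}u_b\,\phi_1^{p-2-b}\phi_2\phi_1^bc\mod p.$$
In particular, if $P^1c=0$ in $M/p$, then $P^pc\in P^{p-2}(M/p)$.
\end{lemma}

\begin{proof}
The equality $\psi\tau=\tau(\psi+\phi_1+\cdots)$ gives
$$(q^{w-r(p-1)}-q^w)\tau_rc=\sum_{i=1}^r\tau_{r-i}\phi_ic,\qquad\tau_0=1.$$
The $p$-adic valuation of $q^{r(p-1)}-1$ is $1$ for $0<r<p$, and it is $2$ for $r=p$. So the case $r=1$ and (A3) give the first claim. Iterating the recursion, $\tau_pc$ is a sum over the ordered partitions $p=i_1+\cdots+i_m$ of the elements $\phi_{i_m}\cdots\phi_{i_1}c$, each with a coefficient of valuation $-m-1$. After multiplication by $p^p$, the terms with $m\le p-2$ vanish mod $p$. The terms with $m=p$ and $m=p-1$ give the formula by (A3).

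If $P^1c=0$ in $M/p$, then $\phi_1c=pc'$ with $c'\in M$. The formula becomes $P^pc\equiv u\phi_1^{p-1}c'+u_0\phi_1^{p-2}\phi_2c$, which proves the last claim.
\end{proof}

The last claim is the usual mod $p$ Hopf invariant one theorem. We refine it as follows. Let $S,E,M',M''$ be Adams lattices. An \emph{extension}
$$0\to S\to E\to(M'\otimes M'')_{\le N}\to 0$$
is an exact sequence of graded modules whose rationalization takes the lattice $K$ of $S$ into that of $E$, and that of $E$ into the tensor product of those of $M'$ and $M''$. By (A1) and induction on the weight, the sequence of the lattices $K\cap V_{\le w}$ is then exact for every $w$.

\begin{proposition}
\label{Hopf}
In such an extension, let $c\in E$ be homogeneous with image $a'\otimes a''$, where $a',a''$ have weights $w',w''$ and $P^1a'=P^1a''=0$ mod $p$. Let $1\le r<p-2$, and suppose that:
\begin{enumerate}
\item $P^{p-1-r}c=0$ in $E/p$;
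\item $P^{p-2-r}$ vanishes on $M'/p$ in weight $w'-2(p-1)$;
\item $P^{p-2-r}$ vanishes on $M''/p$ in weight $w''-2(p-1)$.
\end{enumerate}
Then $P^pc\in P^r(S/p)$.
\end{proposition}

\begin{proof}
Choose $\tau$ on $E$ so that it extends the one on $S$ and covers $\tau\otimes\tau$. Then each $\phi_i$ preserves $S$, and on the quotient
$$\phi_1=\phi_1\otimes\psi+\psi\otimes\phi_1,\qquad\phi_2=\phi_2\otimes\psi+\phi_1\otimes\phi_1+\psi\otimes\phi_2.$$
We show that every term in Lemma \ref{formula} lies in $\phi_1^r(S/p)=P^r(S/p)$.

Consider $\phi_1^{p-2-b}\phi_2\phi_1^bc$ with $b\ge 1$. Mod $p$, the element $\phi_1^bc$ lies in $S/p$, and it vanishes for $b\ge p-1-r$ by (1). For the other values of $b$ we have $p-2-b\ge r$, as required.

Consider $\phi_1^{p-2}\phi_2c$. Mod $p$, the image of $\phi_2c$ in the quotient is a combination of $\phi_2a'\otimes a''$ and $a'\otimes\phi_2a''$. This is killed by $\phi_1^{p-2-r}$, by (2) and (3). So $\phi_1^{p-2-r}\phi_2c\in S/p$, and $\phi_1^{p-2}\phi_2c\in\phi_1^r(S/p)$.

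Finally, consider $\phi_1^pc/p$. Write $\phi_1a'=pz'$ and $\phi_1a''=pz''$, and choose $c_2\in E$ with image $z'\otimes\psi a''+\psi a'\otimes z''$. Then $c_1=\phi_1c-pc_2$ lies in $S$, and
$$\phi_1^pc/p=\phi_1^{p-1}c_2+\phi_1^{p-1}c_1/p.$$
Conditions (2) and (3), applied to $\phi_1z'$ and $\phi_1z''$, show that $\phi_1^{p-1-r}c_2\in S/p$. So the first summand lies in $\phi_1^r(S/p)$. By (1), we have $\phi_1^{p-2-r}c_1\in S\cap pE=pS$. Writing $\phi_1^{p-2-r}c_1=pc_3$ with $c_3\in S$, the second summand is $\phi_1^{r+1}c_3$. This completes the proof.
\end{proof}

We now construct Adams lattices from the indecomposables of the homology of $\Omega$. Put $A=\widetilde{H}_*(\Omega;\Zp)$ and $Q=A/A^2$. We call a weight \emph{regular} if it is not of the form $np^j$ with $j\ge 0$ and $QH^{2n}(X)\ne 0$.

\begin{lemma}
\label{regular}
If $w$ is regular, then $Q_w$ is free and $\sigma\colon Q_w/p\to L_{2w-1}$ is an isomorphism.
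\end{lemma}

\begin{proof}
The cohomology suspension $QH^{2w-1}(X)\to PH^{2w-2}(\Omega)$ is injective for every $w$. Its cokernel is spanned by transpotence elements, which occur only if $w=np^j$ with $j\ge 1$ and $QH^{2n}(X)\ne 0$ \cite{Br2,C,K3}. Dually, $\sigma$ is onto $L^-$, and it is an isomorphism $Q_w/p\cong L_{2w-1}$ for regular $w$.

The rank of $Q_w$ is $\dim QH^{2w-1}(X;\Q)$. So it remains to show that this equals $\dim QH^{2w-1}(X)$ for regular $w$. By Borel's structure theorem and Theorem \ref{known} (3), the graded algebra associated with the powers of $\widetilde{H}^*(X)$ has the form
$$\bigotimes_a\Z/p[y_a]/(y_a^{h_a})\otimes\Lambda(u_a)\otimes\bigotimes_b\Lambda(v_b).$$
Here each $h_a$ is a power of $p$, and the induced Bockstein is given by $\beta u_a=y_a$ and $\beta y_a=\beta v_b=0$. Its $\beta$-homology is the exterior algebra on the classes $u_ay_a^{h_a-1}$ and $v_b$. This bounds $H^*(X;\Q)$ from above in each degree, and the two have the same total dimension by Theorem \ref{known} (1). Hence their Poincar\'e series agree. So the mod $p$ and the rational generators of odd degree differ only in the weights of $u_a$ and $u_ay_a^{h_a-1}$, which are not regular.
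\end{proof}

\begin{lemma}
\label{quotient}
Let $M$ be an Adams lattice in $V$, and let $\pi\colon V\to V'$ be a graded surjection. Suppose that, for every $w$, each element of $M_w\cap\ker\pi$ equals $a_w$ for some $a\in K\cap V_{\le w}\cap\ker\pi$. Then $\pi M$ is an Adams lattice, with the lattice $\pi K$ and the induced operators.
\end{lemma}

\begin{proof}
By the assumption and (A3), $P^1$ and $P^p$ preserve the image of $M\cap\ker\pi$ in $M/p$. So they act on $\pi M/p$. Given an element of $\pi K\cap V'_{\le w}$, take a preimage in $K$. If its top component has weight greater than $w$, then that component lies in $\ker\pi$, and the assumption lets us remove it. Thus there is a preimage in $K\cap V_{\le w}$. Now (A1) and (A3) follow from those for $M$, and (A2) is clear.
\end{proof}

Fix an integer $N$. For a residue class $e$ mod $p-1$, let $A^{[e]}$ and $Q^{[e]}$ be the parts of $A$ and $Q$ of weights $w\le N$ with $w\equiv e$. We call $e$ \emph{regular} if all these weights are regular. In this case Lemma \ref{quotient} applies to the projection $A^{[e]}\otimes\Q\to Q^{[e]}\otimes\Q$. Indeed, its kernel meets $A^{[e]}$ in the decomposable elements, because $Q^{[e]}$ is free, and the Chern character is multiplicative. Thus $Q^{[e]}$ is an Adams lattice, and $Q^{[e]}/p$ is the corresponding part of $L^-$.

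\begin{proposition}
\label{extension}
Suppose that $e'$, $e''$ and $e=e'+e''$ are regular. Let $B$ consist of the elements of $\widetilde{H}_*(C;\Zp)$ of weights $w\le N$ with $w\equiv e$ which project to $A^{[e']}\otimes A^{[e'']}$ in \eqref{cofiber}. Then there is an extension of Adams lattices
$$0\to Q^{[e]}\to E\to(Q^{[e']}\otimes Q^{[e'']})_{\le N}\to 0$$
and a surjection $B\to E$ which is compatible with \eqref{cofiber} and commutes mod $p$ with $P^1$ and $P^p$.
\end{proposition}

\begin{proof}
The sequence \eqref{cofiber} is exact in K-homology, also after restriction to skeleta. The K-homology of $\Omega\wedge\Omega$ splits according to the residue classes in both factors. Hence $B$ is an Adams lattice, where $K$ consists of the K-homology classes of $C$ whose Chern characters lie in $B\otimes\Q$.

The maps $\epsilon$ and $\epsilon\wedge\epsilon$ induce a map $\Sigma C\to C_\gamma$, and so a map
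$$\pi\colon B\otimes\Q\to H_{*+1}(C_\gamma;\Q).$$
The primitive elements of $H_*(X;\Q)$ have odd degree, so this algebra is commutative and $\gamma$ is trivial in rational homology. Thus $H_*(X;\Q)$ injects into $H_*(C_\gamma;\Q)$. So $\pi$ restricts to $\sigma$ on $A^{[e]}\otimes\Q$ and covers $\sigma\otimes\sigma$ on the quotient. Note that the kernel of the rational suspension $\sigma$ is $A^2\otimes\Q$. We put $E=\pi B$.

Let $h\colon\Sigma(\Omega\wedge\Omega)\to\Sigma\Omega$ be the Hopf construction. It induces the multiplication $A\otimes A\to A$ up to sign, and $\epsilon\circ h$ is null homotopic. A null homotopy of $\epsilon\circ h$ gives one of $\omega'\circ(h\wedge 1)$, and hence a coextension
$$s'\colon\Sigma^2(\Omega\wedge\Omega)\wedge\Omega\to C.$$
In homology, $s'$ covers the multiplication of the first two factors, up to sign. The composite of $\Sigma s'$ with $\Sigma C\to C_\gamma$ factors through the cone on $X\wedge X$, so it is null homotopic. Using the other factor of $\Sigma\Omega\wedge\Sigma\Omega$, we likewise get $s''\colon\Sigma^2\Omega\wedge(\Omega\wedge\Omega)\to C$.

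Let $R\subset B$ be spanned by the decomposable elements of $A^{[e]}$ and by the images under $s'_*$ and $s''_*$ of the classes of weight $\le N$ whose two factors lie in the residue classes $e'$ and $e''$. Here the weight on a factor $\Omega\wedge\Omega$ is again $w$ in degree $2w-2$. Then $R\subset\ker\pi$.

Suppose $b\in B$ maps to zero in $Q^{[e']}\otimes Q^{[e'']}$. Then, by the images of $s'_*$ and $s''_*$, $b$ is congruent mod $R$ to an element of $A^{[e]}$. Since $Q^{[e]}$, $Q^{[e']}$ and $Q^{[e'']}$ are free, this shows both that $B\cap\ker\pi=R$ and that $E$ fits into the stated exact sequence.

Finally, $R$ is spanned by images of homology classes under maps from spaces with free even homology, namely under $s'$, $s''$ and the multiplication of $\Omega$. Each of these homology classes is the top component of a K-homology class lying in the same residue classes. The image of that K-homology class lies in $K\cap\ker\pi$. So Lemma \ref{quotient} applies, and $E$ is an Adams lattice. The exact sequence respects the lattices $K$ by construction.
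\end{proof}

\section{Proof of the main theorem}

Recall that $L^-$ is dual to $QH^{\mathrm{odd}}(X)$. So we count the weights in which $L^-$ is non-zero.

\begin{proof}[Proof of Theorem \ref{main refined}]
We use the notation of Section 3. Note that $w_i\equiv 2i\bmod p-1$. The classes $x_1$, $x_1'$, $x_{(p+1)/2}$ and $x_{(p+1)/2}'$ are non-zero, and their weights are distinct and congruent to $2$. This proves (1).

For (2) we have $p\ge 5$, and $e\equiv 2k$ for some $2\le k\le(p-1)/2$. Put
$$j=\frac{p-1}{2},\qquad i=k+j,\qquad N=w_i+w_j.$$
Then $k=i+j-p+1$, $N=w_k+p(p-1)<2p^2$ and $w_j=(p-1)^2/2$. We say that a weight $w_k+d(p-1)$ is at \emph{position} $d$, and that this position is \emph{occupied} if $L^-$ is non-zero in that weight. The class $x_k$ is at position $0$, and $x_i=t^j\cdot x_k$ is at position $(p+1)/2$. Since the action of $t$ commutes with $P^1$, we have:
\begin{enumerate}
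\item[($*$)] if $x_k\in P^{r-1}L^-$ with $r\le p$, then the positions $d$ and $(p+1)/2+d$ are occupied for $0\le d<r$.
\end{enumerate}
If $x_k\in P^{(p-3)/2}L^-$, then ($*$) gives $p-1$ occupied positions, and we are done. So let $r$ be the least positive integer with $x_k\notin P^rL^-$, and assume $r\le(p-3)/2$.

By Theorem \ref{known} (3), a weight $\le N$ which is not regular has the form $np^m$ with $n=p+1$, $p^2+1$ or $p^2+p+1$. It is therefore congruent to $2$ or $3$ mod $p-1$. So the residue classes $2k$ and $0$ are regular, and Proposition \ref{extension} gives an extension
$$0\to Q^{[2k]}\to E\to(Q^{[2k]}\otimes Q^{[0]})_{\le N}\to 0.$$
The class in Corollary \ref{class} lies in $B/p$. Its image in $E/p$ is the reduction of an element $c\in E$, at position $p$, which projects to $a'\otimes a''$, where $a'$ and $a''$ reduce to $x_i$ and $x_j$. Moreover $P^pc$ is a non-zero multiple of $x_k$. Hence $P^pc\notin P^r(Q^{[2k]}/p)$, and one of the three conditions in Proposition \ref{Hopf} fails.

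Condition (3) holds, since the target of $P^{p-2-r}$ there has weight
$$w_j-(p-r)(p-1)=(p-1)\Bigl(r-\frac{p+1}{2}\Bigr)<0.$$

Suppose condition (1) fails. Then $P^dc$ is a non-zero element of $Q^{[2k]}/p\subset L^-$ for $1\le d\le p-1-r$. So the positions $r+1,\ldots,p-1$ are occupied. By ($*$), so are the positions $0,\ldots,r-1$.

Suppose condition (2) fails. Then there is $z\in L^-$ at position $(p-3)/2$ with $P^{p-2-r}z\ne 0$. So $p-1-r$ positions $\le(p-3)/2$ are occupied. By ($*$), so are $r$ positions $\ge(p+1)/2$.

In both cases there are $p-1$ occupied positions. Also, $P^{p-2-r}$ is non-trivial on the part of $L^-$ in the residue class $2k$. Since $p-2-r\ge(p-3)/2$, the proof is complete.
\end{proof}

For $E_8$ at $p=5$, we have $k=2$, and the occupied positions are $0,1,3,4$. These correspond to the generators of degrees $15,23,39,47$.

\begin{proof}[Proof of Theorem \ref{main}]
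Let $2n$ be the least degree of $L^+$, as in Lemma \ref{minimal}. Note that $P^jt=0$ for all $t\in L_{2n}$ and $j>0$. Note also that $r_p\le p(p-1)/2+1$ and $r_p\le(p-1)^2$. We distinguish four cases.

\emph{Case 1: $y^p\ne 0$ for some $y\in PH^{2n}(X)$.} Take a Borel decomposition of the algebra $H^*(X)$. The decomposable elements of degree $2n$ are sums of products of odd classes, so their $p^{\text{th}}$ powers vanish. Hence some generator of degree $2n$ has height greater than $p$, and we may take $y$ to be the primitive class congruent to it modulo decomposables. Sending this generator to $u$ and the others to $0$ defines an algebra map $H^*(X)\to\Z/p[u]/(u^{p+1})$.

Let $g_i\in H_{2ni}$ be the coefficient of $u^i$ in this map. The coproduct of $g_i$ is $\sum g_a\otimes g_{i-a}$. By induction, $P^1g_i$ is primitive for $i\le p$, and it vanishes for $i<p$ since its degree is then not congruent to $2$ mod $2p$. Put $g=g_p$, $s=P^1g\in L^+$ and $z=\cP^{n-1}y$. Then $z$ is primitive of degree $2n'$, where $n'=p(n-1)+1$, and
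$$\langle z,s\rangle=\langle y^p,g\rangle=1.$$
The primitive class $\cP^{n'-1}z$ has degree $2n''$ with $n''=p^2(n-1)+1\equiv 1\bmod p^3$. It is not a non-trivial $p^{\text{th}}$ power, so it vanishes by Theorem \ref{known} (3). Thus $z^p=\cP^1\cP^{n'-1}z=0$, and Corollary \ref{commutators} (2) shows that $b=P^1\beta s$ satisfies $s^{p-2}\cdot b\ne 0$.

By Lemma \ref{Lie}, $P^1s=0$ and $P^1b=0$. So for $i+j\le p-2$, the $j$-fold iterate of $P^1$ sends $g^js^i\cdot b\in L^-$ to $j!\,s^{i+j}\cdot b\ne 0$. The weight of $g^js^i\cdot b$ exceeds that of $b$ by $(i+j)n'+j(p-1)$, and the weight of $\beta s$ exceeds it by $p-1$. Since $n'>p^2$, these $p(p-1)/2+1$ weights are distinct.

In the remaining cases, we assume $y^p=0$ for all $y\in PH^{2n}(X)$. Then Corollary \ref{commutators} applies to every non-zero $t\in L_{2n}$, by Lemma \ref{minimal}.

\emph{Case 2: there are $s\in L^+$ and $m>0$ such that $t=P^ms$ is a non-zero element of $L_{2n}$.} By Lemma \ref{Lie} and the minimality of $n$, we have $p\mid m$, and $P^as=0$ unless $p\mid a$ and $a\le m$. Also, $P^a\beta t=0$ for every positive multiple $a$ of $p$. So for $i+j\le p-2$, the Cartan formula and Corollary \ref{commutators} (1) give
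$$P^{jm}(s^jt^i\cdot\beta t)=t^{i+j}\cdot\beta t\ne 0.$$
The weight of $s^jt^i\cdot\beta t$ exceeds that of $\beta t$ by $(i+j)n+jm(p-1)$, and the weight of $\beta s$ exceeds it by $m(p-1)$. Since $n\equiv 1$ and $m\equiv 0\bmod p$, these $p(p-1)/2+1$ weights are distinct.

In the last two cases, we assume that Case 2 does not occur either. Let $y\in PH^{2n}(X)$, and let $m$ be a positive multiple of $p$. Then the primitive class $\cP^my$ vanishes on $L$, so it is decomposable. Its degree is not divisible by $2p$. Hence $\cP^my=0$.

\emph{Case 3: $n>p+1$.} By Lemma \ref{minimal}, $n=m+p+1$ with $m>0$ and $p^2\mid m$. Take a non-zero $t\in L_{2n}$, and put $a=P^1\beta t$. Then $P^1a=0$ by Lemma \ref{Lie}, and $t^{p-2}\cdot P^pa\ne 0$ by Corollary \ref{commutators} (3). The weight of $a$ is less than $n$, and all weights less than $n$ are regular. So Lemma \ref{formula} applies to $Q^{[n]}$ with $N=n-1$, and it gives $P^pa=P^{p-2}z$ for some $z\in L^-$. Therefore $t^j\cdot P^iz\ne 0$ for $0\le i,j\le p-2$. Since $n>p^2$, these $(p-1)^2$ elements have distinct weights.

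\emph{Case 4: $n=p+1$.} Then \eqref{hypothesis} holds. There are $(p-1)/2$ even residue classes mod $p-1$. By Theorem \ref{main refined}, one of them contains at least four weights of $L^-$, and each of the others contains at least $p-1$. The total is $r_p$.

Thus $L^-$ is non-zero in at least $r_p$ weights in every case. The bound on the rank follows from Theorem \ref{known} (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{no E_8}]
A simply connected finite H-space with cohomology \eqref{family} has rank $2p-2$ and has $p$-torsion, by Theorem \ref{known}. If it is homotopy associative, then $2p-2\ge r_p$, and so $p\le 5$. The groups $F_4$ and $E_8$ give the converse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Harper}]
The space $K(p)\times Y$ satisfies \eqref{hypothesis}, because the Bockstein of $Y$ is trivial and $H^{2p^2+2}(K(p))=0$. Since $(p-3)/2\ge 2$, the operation $\cP^{(p-3)/2}$ vanishes on the odd indecomposables of $H^*(K(p))$. So it vanishes on those of $H^*(K(p)\times Y)$. By Theorem \ref{main refined} (2) with $e=0$, this space has no homotopy associative multiplication.
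\end{proof}

\end{document}
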